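\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{indentfirst}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newtheorem{corollary}{Corollary}
\newtheorem{prop}{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\vb}{\mathbf{v}}
\newcommand{\ab}{\mathbf{a}}
\newcommand{\ind}[1]{\mathbb{I}\{#1\}}
\newcommand{\cmp}{{\sf cmp}}
\newcommand{\Had}{{\sf Had}}
\newcommand{\TC}{\mathrm{Corr}}
\newcommand{\Pairs}{\mathcal{E}}

\title{A Language Accepted by Transformer Encoders \\ with Soft Attention but Not with Hard Attention}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We compare two kinds of transformer encoders by the formal languages they accept: (1) SMAT (Softmax Attention Transformers) and (2) AHAT (Average Hard Attention Transformers). Hao, Angluin and Frank asked in 2022 whether the first kind is strictly more powerful than the second. We prove that it is, without any complexity assumption, in their setting of arbitrary positional encodings. Every AHAT language is accepted by a SMAT. On the other hand, a SMAT with two attention layers, bounded positional encodings and polylogarithmic precision accepts a language that no AHAT accepts, whatever its depth, dimension, masks, real weights and real positional encodings. The proof stores a random table in the positional encoding. Its core is a direct-sum lower bound for data that are encoded by real numbers and read through quadratic inequalities. As an application, we show that hard attention needs a polynomial increase in dimension, or $n^{1+\Omega(1)}$ padding symbols, to simulate soft attention.
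\end{abstract}

\section{Introduction}

The attention layers of a transformer weight positions by the softmax of their scores \cite{vaswani}. Much of what is known about the formal languages accepted by transformers concerns instead {\em hard} attention, where only the positions of maximal score are used \cite{hahn,perez,hao,mss,bklp}; see \cite{survey} for a survey. It is therefore important to know whether anything is lost in this idealization.

For {\em unique} hard attention, which selects a single position, the answer is known: such encoders accept only languages in ${\sf AC}^0$ \cite{hao}, and so cannot compute majority. {\em Average hard attention transformers} (AHATs) average over all positions of maximal score, and are much stronger. Barcel\'o, Kozachinskiy, Lin and Podolskii \cite{bklp} showed that they accept every language of a temporal logic with counting terms and arbitrary unary numerical predicates. The standard upper bound for them is ${\sf TC}^0$, which is also the standard upper bound for {\em softmax attention transformers} (SMATs) \cite{mss,chiang}. Hao, Angluin and Frank \cite{hao} asked whether {\em soft attention can be proved to be strictly more powerful than average hard attention}. Yang and Chiang \cite{yangchiang} later pointed out that neither mechanism was known to simulate the other.

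We answer this question affirmatively. We work in the model of \cite{hao,bklp}, in which an encoder has finitely many weights, ReLU activations, and an arbitrary positional encoding. We first check that every AHAT language is a SMAT language. Our main result is that the converse fails. The separating SMAT has two attention layers, the first of which is a plain average. Its positional encoding and its attention scores lie in $[0,1]$, and it needs only polylogarithmic precision. The AHATs that it defeats may have any number of layers and may compute exactly with arbitrary real numbers.

The starting point is the idea behind the treatment of numerical predicates in \cite{bklp}: a positional encoding is a table with arbitrary contents, from which attention can fetch an entry chosen by the input. In \cite{bklp} the entries are truth values. We fill the table with random points $(u_i,v_i)$ of the plane. The input word names an index $i$ and a polynomial $x$, and asks whether $x(u_i)\ge v_i$. After the entry has been fetched, one softmax layer evaluates the polynomial, because the score $a\ln z$ gives the weight $z^a$.

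The difficulty lies in the lower bound. An AHAT is free to encode the whole table in any way into its $O(n)$ real numbers. Counting languages does not help, since AHATs already compute all $2^{\Theta(n^2)}$ threshold functions, and there are far fewer tables. We use a different restriction: an AHAT reads its real numbers only through a constant number of rounds of quadratic inequalities. We prove that $O(1)$ real numbers per entry, read in this way, do not suffice to compare points with polynomials of high degree, even if the numbers are shared among all entries.

\paragraph{Related work.}
Yang, Strobl, Chiang and Angluin \cite{ysca} simulate hard attention by soft attention with a length-dependent temperature. Our inclusion of AHAT in SMAT is a variant of their result, and we give it for completeness. The two mechanisms are known to be equivalent at constant precision \cite{licotterell}, and for uniform finite-precision families with polynomial padding \cite{svete}. The closest claim to ours is by Guo \cite[Theorem 2.9]{guo}, who states a separation of softmax from average hard attention and attributes it to the ability of softmax to concentrate on a subset of positions. We have not verified that argument and do not use it. In the model of \cite{hao,bklp}, AHATs have this ability too, and our separating SMAT in fact attends almost uniformly. Other unconditional lower bounds apply to one layer with infinite precision \cite{koz}, or to several causally masked layers with bounded precision \cite{cpw}. Ours applies to any number of unmasked layers with infinite precision, at the price of a non-explicit language.

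\paragraph{Proviso.}
Three of the proofs are deferred to the appendix. We have made no attempt to optimize exponents.

\section{Background notions and tools}

\subsection{Encoders with soft and hard attention}

An {\em encoder} is a finite sequence of layers. Each layer maps a sequence of real vectors $\vb_0,\dots,\vb_{n-1}$ to a sequence $\vb'_0,\dots,\vb'_{n-1}$, and is of one of two types.

\paragraph{Attention layer.}
Such a layer is given by affine maps $A,B,C$ and a {\em mask}, which makes visible from position $i$ either all positions $j$, or those with $j\le i$, or those with $j\ge i$. The {\em score} of $j$ at $i$ is $s_{ij}=\langle A\vb_i,B\vb_j\rangle$. The layer computes
\[
\ab_i\gets\sum_{j\text{ visible from }i}\alpha_{ij}\vb_j,\qquad \vb'_i\gets C(\vb_i,\ab_i),
\]
where $\sum_j\alpha_{ij}=1$. Under {\em softmax attention}, $\alpha_{ij}$ is proportional to $\exp(s_{ij})$. Under {\em average hard attention}, $\alpha_{ij}$ is uniform over the visible positions of maximal score. An encoder is a SMAT if all its attention layers use the first rule, and an AHAT if they all use the second.

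\paragraph{Feed-forward layer.}
Such a layer applies one affine map at every position, followed by $\mathrm{ReLU}(z)=\max\{0,z\}$ on a chosen set of coordinates. These layers can compute minima and absolute values.

\medskip
Residual connections and multiple heads can be expressed with the two types of layers. As in \cite{hao,bklp}, there is no layer normalization.

\subsection{The language of an encoder}

To read words over an alphabet $\Sigma$, an encoder $T$ is equipped with an embedding $f\colon\Sigma\to\R^d$, an arbitrary {\em positional encoding} $p\colon\mathbb{N}\times\mathbb{N}\to\R^d$, and an output vector $\mathbf{t}$. On a word $\bar w=w_0\cdots w_{n-1}$, the input at position $j$ is $f(w_j)+p(j,n)$. The number $T(\bar w)$ is the inner product of $\mathbf{t}$ with the final vector at position $0$. We say that $T$ {\em accepts} $L\subseteq\Sigma^+$ if $T(\bar w)$ is positive on $L$ and negative outside $L$.\footnote{In \cite{hao}, parameters are rational, words carry an end marker, and the output is read at the last position. These differences do not affect our results. In particular, our separating SMAT has rational parameters, ignores the last letter, and computes the same output at every position.}

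The {\em weights} of $T$ are the coefficients of its affine maps and the entries of $f$ and $\mathbf{t}$. The {\em architecture} of $T$ is everything except its weights and its positional encoding. Its {\em dimension} is the largest dimension of a vector that it uses.

\subsection{Tables in positional encodings}

We borrow two ways of reading a positional encoding from \cite{bklp}.

\begin{example}\label{ex:gate}{\em
Suppose that position $j$ holds a bit $w_j$ and a number $y_j\in[0,1]$. Feed-forward layers compute $w_jy_j=\min\{w_j,y_j\}$. If $w_j=1$ only for $j=i$, then an attention layer with all scores equal to $0$ delivers $y_i/n$ to every position. It does so exactly, under both attention rules.\qed}
\end{example}

\begin{example}\label{ex:parabola}{\em
Suppose that position $i$ holds an integer $c_i\in\{0,\dots,n-1\}$. The score $2jc_i-j^2$ is available if $j$ and $j^2$ are in the positional encoding, and it has its unique maximum at $j=c_i$. Hard attention with this score fetches the entry stored at position $c_i$.\qed}
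\end{example}

\subsection{Signs of polynomials}

We need two classical theorems. The first is stated in a weak form. Here and below, $\mathrm{e}=\exp(1)$.

\begin{prop}[Warren \cite{warren}]\label{warren}
Let $P_1,\dots,P_s$ be real polynomials of degree at most $D$ in $N$ variables, where $s,D\ge1$. At the points where none of them vanishes, the vector of their signs takes at most $(4\mathrm{e}Ds)^N$ values.
\end{prop}

\begin{prop}[Forster \cite{forster}]\label{forster}
Let $S$ be an $a\times b$ matrix with entries $\pm1$ and spectral norm $\|S\|$. Every real matrix whose entries have the signs given by $S$ has rank at least $\sqrt{ab}/\|S\|$.
\end{prop}

\subsection{Entropy}

We write $[m]=\{1,\dots,m\}$, $\log$ for the binary logarithm, and $H$ for Shannon entropy. For a family $(Y_i)$ and a set $S$ of indices, $Y_S$ denotes $(Y_i)_{i\in S}$. The {\em total correlation} of $Y_S$ is $\TC(Y_S)=\sum_{i\in S}H(Y_i)-H(Y_S)$. Its conditional version is defined with conditional entropies. We use three standard facts.
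\begin{itemize}
\item[(E1)] If a distribution on a finite set $S$ gives probability $p$ to a subset of size at most $2^{-\Delta}|S|$, then its entropy is at most $\log|S|+1-p\Delta$.
\item[(E2)] The values of $Y$ that have probability less than $2^{-\Delta}$ have total probability at most $H(Y)/\Delta$.
\item[(E3)] Total correlation does not increase if each $Y_i$ is passed through its own randomized map, with independent randomness. This is the data processing inequality for the divergence between the joint distribution and the product of the marginals.
\end{itemize}

\section{Languages accepted by SMATs and by AHATs}

\subsection{All AHAT languages are accepted by SMATs}

Softmax attention tends to average hard attention when the scores are scaled up. With the lookup of Example \ref{ex:parabola}, the scaling factor can be moved into the positional encoding, so that the weights do not depend on the length of the word. This gives the following statement, proved in the appendix.

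\begin{prop}\label{inclusion}
Every language accepted by an AHAT is accepted by a SMAT.
\end{prop}

\subsection{Main result: not all SMAT languages are accepted by AHATs}

\begin{theorem}\label{main}
There is a language $L\subseteq\{0,1\}^+$ that is accepted by a SMAT $T$ but by no AHAT. Moreover:
\begin{itemize}
\item $T$ has two attention layers, no masking, and rational weights.
\item At length $n$, the entries of its positional encoding lie in $[0,1]$ and have $(\log n)^{O(1)}$ binary digits, and $|T(\bar w)|\ge 2^{-(\log n)^{O(1)}}$ for all words $\bar w$.
\item Every AHAT disagrees with $L$ at every sufficiently large length.
\end{itemize}
\end{theorem}

Together with Proposition \ref{inclusion}, this shows that the AHAT languages form a proper subclass of the SMAT languages. To prove the theorem, we replace AHATs by a stronger model. It may process the input word in an arbitrary way, and is restricted only in how it reads the positional encoding.

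\subsection{Using quadratic protocols to prove the main result}

A {\em quadratic protocol} with $N$ variables, $R$ rounds and $M$ tests per round assigns to every element $y$ of a finite set of {\em queries} a tree of depth at most $R$. Each inner node carries at most $M$ real polynomials of degree at most $2$ in $N$ variables, and each leaf carries a bit. A point $\varphi\in\R^N$ determines a path from the root: at each node, the outcomes of the tests $P(\varphi)>0$ for the polynomials $P$ of that node select a child. The protocol {\em realizes} a Boolean function $g$ on queries if there is a single $\varphi\in\R^N$ whose path, for every query $y$, ends in a leaf labeled $g(y)$.

\begin{prop}\label{toprotocol}
Fix an alphabet. For every architecture with $h\ge1$ layers and dimension $d$, and every $n$, there is a quadratic protocol whose queries are the words of length $n$, with
\[
N\le(2hd)^{O(h)}\,n,\qquad R\le h+1,\qquad M\le n^3+nd,
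\]
that realizes $\bar w\mapsto\ind{T(\bar w)>0}$ for every AHAT $T$ with this architecture.
\end{prop}

\begin{proof}
Let $\varphi$ list all products of a monomial of degree at most $h+2$ in the weights with either $1$ or a coordinate of some $p(j,n)$. There are $O(hd^2)$ weights, which gives the bound on $N$.

The protocol spends one round per layer and maintains the following invariant. After $r$ layers, each coordinate at each position is a linear form in $\varphi$ that involves only monomials of degree at most $r+1$. The coefficients of this form are determined by $\bar w$ and the outcomes of the earlier tests.

The invariant holds for $r=0$. Applying an affine map of the encoder to such forms gives linear forms in $\varphi$ again, and raises the degree of the monomials by at most one. For a feed-forward layer, we test which arguments of ReLU are positive. For an attention layer, each score $s_{ij}$ is a quadratic form in $\varphi$, and we test $s_{ij}-s_{ij'}>0$ for all $i,j,j'$. The outcomes determine all $\alpha_{ij}$, so the coordinates of $\ab_i$ are known linear forms. A last round tests the sign of $T(\bar w)$.
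\end{proof}

We now define the functions that are hard for protocols. They have two integer parameters, $\ell$ and $W$. Put
\[
k=\ell^{133},\qquad U=2^{\ell^7},\qquad V=2^{\ell^{143}}.
\]
A {\em point} is an element $(u,v)$ of $\Lambda=[U]\times\{V,\dots,2V-1\}$. A {\em curve} is an integer polynomial $x(u)=\sum_{a<k}x_au^a$ with $0\le x_0<2V$ and $0\le x_a<V/U^k$ for $a\ge1$. Let $X$ be the set of curves. A {\em table} is a sequence $\theta\in\Lambda^W$ of points $\theta_i=(u_i,v_i)$. It defines the function
\[
\cmp_\theta(i,x)=\ind{x(u_i)\ge v_i},\qquad (i,x)\in[W]\times X .
\]

\begin{theorem}\label{lower}
Let $\ell$ be sufficiently large, and let $W$ be a multiple of $8$ with $\ell^6\le W\le2^\ell$. A quadratic protocol with $N\le\ell W$, $R\le\ell$ and $M\le2^\ell$ realizes $\cmp_\theta$ for less than a $2^{-W}$ fraction of the tables $\theta$.
\end{theorem}

Section \ref{sec:lower} is devoted to this theorem. We first derive the main result from it.

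\begin{proof}[Proof of Theorem \ref{main}]
Let $n$ be large, $\ell=\lceil4\log n\rceil$ and $W=8\lfloor n/16\rfloor$. Put $D=nkU$, and let $b$ be the least integer with $2^{b-1}>2kV(2D)^k$. Then $b=O(\ell^{143})$ and $kb=O(\ell^{276})=o(n)$.

\smallskip\noindent{\bf The language.}
Call $1,\dots,W$ the {\em index positions}. Call the next $kb$ positions the {\em digit positions}, and name them by pairs $(a,c)$ with $0\le a<k$ and $0\le c<b$. A word $\bar w\in\{0,1\}^n$ spells the polynomial
\[
y_{\bar w}(z)=\sum_{a<k}\Big(\sum_{c<b}2^cw_{(a,c)}-2^{b-1}\Big)z^a .
\]
Given a table $\theta$, put $z_i=1+u_i/D$. Let $L_\theta$ consist of the words of length $n$ that have the letter $1$ at exactly one index position $i$, and satisfy $y_{\bar w}(z_i)\ge v_i$.

\smallskip\noindent{\bf The choice of the table.}
For a curve $x$, the polynomial $x(D(z-1))$ has integer coefficients of absolute value less than $2^{b-1}$, and its value at $z_i$ is $x(u_i)$. Hence, for each query $(i,x)$, there is a word, independent of $\theta$, that belongs to $L_\theta$ if and only if $\cmp_\theta(i,x)=1$. By restriction to these words, a protocol that realizes the characteristic function of $L_\theta$ also realizes $\cmp_\theta$.

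There are $2^{o(n)}$ architectures with at most $\log n$ layers and dimension at most $\sqrt n$. Consider those whose protocol from Proposition \ref{toprotocol} meets the bounds of Theorem \ref{lower}. By the union bound, for all but a $2^{-W+o(n)}$ fraction of the tables $\theta$, no AHAT with any of these architectures agrees with $L_\theta$ at length $n$. Choose such a table for each large $n$, and let $L$ be the union of the sets $L_\theta$. Every fixed architecture is among those considered once $n$ is large enough. Thus every AHAT disagrees with $L$ at all large lengths.

\smallskip\noindent{\bf The SMAT.}
Put $\gamma=2^{-b}/(3k)$ and $Z_i=n-kb+b\sum_{a<k}z_i^a$. Since $1\le z_i^a\le \mathrm{e}$, we have $n\le Z_i\le \mathrm{e}n$. The positional encoding contains $1/n$ at every position. It has five further coordinates, which are $0$ except as follows. At index position $i$,
\begin{gather*}
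{\sf mark}=1,\qquad {\sf query}=nk\ln z_i,\\
{\sf thr}=\frac{n\gamma}{Z_i}\Big(v_i+2^{b-1}\sum_{a<k}z_i^a-\frac{D^{-k}}2\Big).
\end{gather*}
At digit position $(a,c)$, we set ${\sf key}=a/k$ and ${\sf val}=\gamma2^c$. All these numbers lie in $[0,1]$. In particular, ${\sf query}\le nkU/D=1$ and ${\sf thr}\le(1+\mathrm{e}k)/(6k)$.

As in Example \ref{ex:gate}, feed-forward layers multiply ${\sf mark}$, ${\sf query}$, ${\sf thr}$ and ${\sf val}$ by the letter at the same position. The first attention layer computes the averages $\bar m$, $\bar q$, $\bar t$ of the first three products. The second attention layer gives position $j$ the score $\bar q\cdot{\sf key}_j\in[0,1]$, and computes the weighted average $o$ of the products $w_j\cdot{\sf val}_j$. The output is
\[
T(\bar w)=o-\bar t-2\,|\bar m-1/n| .
\]

Each attention weight is at most $\mathrm{e}/n$, so $o\le \mathrm{e}k2^b\gamma/n<1/n$. If the number of index positions with letter $1$ is not one, it follows that $T(\bar w)<-1/n$. Otherwise, let $i$ be that position. Then $\bar q=k\ln z_i$, so digit position $(a,c)$ receives weight $z_i^a/Z_i$. This gives
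\[
T(\bar w)=\frac{\gamma}{Z_i}\Big(y_{\bar w}(z_i)-v_i+\frac{D^{-k}}2\Big).
\]
The number $y_{\bar w}(z_i)-v_i$ is an integer multiple of $D^{-k}$. Therefore $T(\bar w)$ has the required sign, and $|T(\bar w)|\ge\gamma D^{-k}/(2\mathrm{e}n)=2^{-O(b)}$.

All numbers in this computation are bounded by an absolute constant, and changing the scores by $\delta$ changes the attention weights by a factor of at most $\exp(2\delta)$. So changing the positional encoding by $\delta\le1$ in each entry changes the output by $O(\delta)$. We may thus truncate the entries to $O(b)=(\log n)^{O(1)}$ binary digits. At the finitely many small lengths, we store $1$ in place of $1/n$ and $0$ elsewhere, so that all words are rejected.
\end{proof}

\subsection{Applications to padding and dimension}

An encoder can be given more room by appending blank symbols to its input, or by letting its dimension grow with $n$. A larger value of $\ell$ shows that hard attention needs a polynomial increase in either resource.

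\begin{corollary}
There are a constant $\delta>0$ and a language $L'$, accepted by a SMAT with two attention layers and a positional encoding with entries in $[0,1]$, with the following properties.
\begin{itemize}
\item No AHAT accepts $L'$, even if the words of length $n$ are extended by a number of blank symbols that depends on $n$ and is at most $n^{1+1/400}$.
\item For every fixed $h$ and all large $n$, an AHAT with $h$ layers that agrees with $L'$ at length $n$ has dimension at least $n^{\delta/h}$, even if its weights are chosen for this $n$.
\end{itemize}
\end{corollary}

\begin{proof}
Repeat the proof of Theorem \ref{main} with $\ell=\lceil n^{1/300}\rceil$. We still have $kb=o(n)$. Extend the union bound over all padded lengths up to $n^2$, which leaves $2^{o(n)}$ protocols. In both cases, for a small enough absolute constant $\delta$, Proposition \ref{toprotocol} gives $N=O(n^{1+1/400})$, $R=O(1)$ and $M=n^{O(1)}$. These values meet the bounds of Theorem \ref{lower} for large $n$.
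\end{proof}

\section{Tables beyond quadratic protocols}\label{sec:lower}

We prove Theorem \ref{lower} by contradiction. First we arrange that, for each query, only a short list of tests matters. We then pair up tables so that the tests of a random curve almost never distinguish the two tables of a pair, although the tests of a curve through one of their points often do. Curves have many degrees of freedom, so such tests turn out to be varied enough to produce the columns of a large Hadamard matrix. Producing them for many nearly independent entries at once contradicts Forster's theorem.

Throughout, $O(\cdot)$ hides absolute constants. We put
\[
\Gamma=2^{2\ell^4},\qquad \varepsilon=2^{-\ell^{141}},\qquad q=\lfloor W/\ell^6\rfloor,\qquad \eta=\frac1{\ell K},
\]
where $K$ is the power of two with $\ell^{130}\le K<2\ell^{130}$. A curve $x$ {\em passes through} $(u,v)$ if $x(u)=v$. We use two properties of curves.
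\begin{itemize}
\item[(C1)] The fraction of curves through any given point is exactly $1/(2V)$. Indeed, $0\le\sum_{a\ge1}x_au^a<V$, so every choice of $x_1,\dots,x_{k-1}$ is completed by exactly one admissible $x_0$.
\item[(C2)] The fraction of curves through $k$ given points with distinct first coordinates is at most $1/|X|\le(U^k/V)^k$.
\end{itemize}

\subsection{Sampling, conditioning and Hadamard columns}

\begin{lemma}\label{sampling}
Let $X'$ and $Y$ be nonempty finite sets, $g$ a function on $X'\times Y$, and $0<\delta<1$. There is a sample of at most $\lceil(2\ln|Y|+1)/\delta\rceil$ elements of $X'$ with the following property. If $g(\cdot,y)$ and $g(\cdot,y')$ agree on the sample, then they differ on at most a $\delta$ fraction of $X'$.
\end{lemma}

\begin{proof}
A sample of $s$ independent uniform elements fails with probability at most $|Y|^2\exp(-\delta s)$.
\end{proof}

The next lemma is a version of the pinning, or correlation rounding, technique \cite{montanari,rt}. It is proved in the appendix.

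\begin{lemma}\label{pinning}
Let $m$ be a multiple of $4$, and let $\tau_1,\dots,\tau_m$ be random variables with finite ranges. Let $\lambda_i$ be a function of $\tau_i$. Suppose that, for some $h,A\ge0$,
\[
H(\lambda_i)\le h,\qquad H(\lambda_{[m]})\ge m(h-A),\qquad H(\tau_S\mid\lambda_S)\le Am
\]
for all $i\in[m]$ and $S\subseteq[m]$. Let $\sigma$ be an independent uniform permutation of $[m]$, and $\Omega_t=(\sigma,\tau_{\sigma(1)},\dots,\tau_{\sigma(t)})$. Then:
\begin{itemize}
\item[(a)] For $m/4\le t\le3m/4$ and $s>t$,
\[
h-8A\le H(\lambda_{\sigma(s)}\mid\Omega_t)\le H(\tau_{\sigma(s)}\mid\Omega_t)\le h+4A .
\]
\item[(b)] For $1\le q\le m/4$, there is a $t$ with $m/4\le t\le3m/4$ such that
\[
\TC(\tau_{\sigma(t+1)},\dots,\tau_{\sigma(t+q)}\mid\Omega_t)\le48Aq^2/m .
\]
\end{itemize}
\end{lemma}

Fix a $K\times K$ matrix $\Had$ with entries $\pm1$ and orthogonal columns. A {\em gadget} is a tuple $G=(Q_1,\dots,Q_K)$ of polynomials of degree at most $4$ in $2N$ variables. It {\em displays} $a\in[K]$ at $\psi\in\R^{2N}$ if $Q_c(\psi)$ has the sign $\Had_{c,a}$ for every $c\in[K]$.

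\begin{lemma}\label{columns}
Let $G_1,\dots,G_s$ be gadgets, where $s\le q$. Let $\mathcal{A}$ be the set of tuples $(a_1,\dots,a_s)$ for which there is a $\psi$ at which each $G_i$ displays $a_i$. Then $|\mathcal{A}|\le 2^{56q\log\ell+O(q)}$.
\end{lemma}

\begin{proof}
Write $G_i=(Q_{i,1},\dots,Q_{i,K})$, and choose a witness $\psi_a$ for each $a\in\mathcal{A}$. Consider the matrix with rows $c\in[K]^s$, columns $a\in\mathcal{A}$, and entries $\prod_iQ_{i,c_i}(\psi_a)$. Each row evaluates a polynomial of degree at most $4q$, so the rank is at most $\binom{2N+4q}{4q}$.

The signs of this matrix form distinct columns of $\Had^{\otimes s}$. These are orthogonal, so the sign matrix has spectral norm $K^{s/2}$. By Proposition \ref{forster}, the rank is at least $\sqrt{|\mathcal{A}|}$. Since $N/(2q)\le\ell^7$, we obtain
\[
|\mathcal{A}|\le\binom{2N+4q}{4q}^2\le\big(\mathrm{e}(1+\ell^7)\big)^{8q}.\qedhere
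\]
\end{proof}

\subsection{Each query needs only a short list of tests}

Suppose that a protocol violates Theorem \ref{lower}. Let $\Theta$ be the set of tables $\theta$ for which it realizes $\cmp_\theta$, so that $|\Theta|\ge2^{-W}|\Lambda|^W$. Fix a witness $\Phi(\theta)\in\R^N$ for each $\theta\in\Theta$. After subtracting a small positive constant from every polynomial of the protocol, we may assume that none of them vanishes at any $\Phi(\theta)$.

Fix up to $W$ queries and run them side by side. Once the outcomes of the earlier rounds are fixed, the next round tests at most $MW$ fixed polynomials. Applying Proposition \ref{warren} round by round, as in \cite{bmm}, shows that the tuple of leaves reached takes at most
\begin{equation}\label{leaves}
(8\mathrm{e}MW)^{RN}=2^{O(\ell^3W)}
\end{equation}
values as $\theta$ ranges over $\Theta$.

Draw $\theta$ uniformly from $\Theta$. For each $i$ independently, draw a uniform curve $\xi_i$ through $\theta_i$, and let $\pi_i$ be the leaf reached on query $(i,\xi_i)$. A curve passes through at most $U$ points. By (C1), each value of $\xi_{[W]}$ therefore has probability at most $(4/|X|)^W$. Together with \eqref{leaves}, this lets us apply Lemma \ref{pinning} to $\tau_i=(\xi_i,\pi_i)$ and $\lambda_i=\xi_i$, with $m=W$, $h=\log|X|$ and $A=O(\ell^3)$.

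Take $t=W/2$. Let $S=\{\sigma(1),\dots,\sigma(t)\}$ and $J=[W]\setminus S$. By part (a), $H(\pi_i\mid\xi_i,\Omega_t)=O(\ell^3)$ on average over $i\in J$. Moreover, $\xi_S$ is generated from $\theta_S$ alone. So for each fixed $\sigma$,
\[
H(\theta_J\mid\xi_S,\pi_S)\ \ge\ H(\theta_J\mid\theta_S)-H(\pi_S\mid\xi_S)\ \ge\ |J|\log|\Lambda|-O(\ell^3W).
\]
By Markov's inequality, there is a value of $\Omega_t$ conditioned on which
\begin{equation}\label{fixed}
\frac1{|J|}\sum_{i\in J}H(\pi_i\mid\xi_i)=O(\ell^3)
\quad\text{and}\quad
H(\theta_J)\ge|J|\big(\log|\Lambda|-O(\ell^3)\big).
\end{equation}
We condition on this value for the rest of the proof. The set $J$ is now fixed. Given $\theta$, the curve $\xi_i$ with $i\in J$ is still uniform among the curves through $\theta_i$.

For $i\in J$ and $x\in X$, call a leaf {\em popular} if $\pi_i$ equals it with probability at least $2^{-\ell^4}$, given $\xi_i=x$. If $\xi_i=x$ is impossible, no leaf is popular. By (E2) and \eqref{fixed}, for a uniform $i\in J$, the leaf $\pi_i$ is popular with probability $1-O(1/\ell)$. The paths to the popular leaves of query $(i,x)$ carry at most $2^{\ell^4}RM\le\Gamma$ polynomials. List them as $P_{i,x,1},\dots,P_{i,x,\Gamma}$, filling unused places with the constant $1$.

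\subsection{Pairs of tables that few curves distinguish}

The pairs constructed here play a role similar to that of the edges with few crossings in range searching \cite{cw}.

For each $i\in J$, apply Lemma \ref{sampling} with $\delta=\varepsilon$ to the function that maps $(x,\theta)\in X\times\Theta$ to the signs of $P_{i,x,1},\dots,P_{i,x,\Gamma}$ at $\Phi(\theta)$. The sample has size $2^{O(\ell)}/\varepsilon$. The {\em cell} of $\theta$ is the list of these signs over all $i\in J$ and all $x$ in the sample for $i$. By Proposition \ref{warren}, there are $2^{O(\ell^{142}W)}$ cells.

Let $\Pairs$ be the set of pairs $e=(\theta,\theta')$ of tables with the same cell. When we speak of $\theta_i$, $u_i$ or $v_i$ for a pair, we refer to its first table. Put $\psi(e)=(\Phi(\theta),\Phi(\theta'))\in\R^{2N}$ and
\[
Q_{i,x,j}(\varphi,\varphi')=P_{i,x,j}(\varphi)\,P_{i,x,j}(\varphi').
\]
These polynomials have degree at most $4$ and do not vanish at any $\psi(e)$. Let $g_i(x,e)$ be the least $j$ with $Q_{i,x,j}(\psi(e))<0$, or $0$ if there is none. By the choice of the samples,
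\begin{equation}\label{rare}
\Pr_{x\in X}\big[g_i(x,e)\ne0\big]\le\varepsilon\qquad\text{for all }i\in J\text{ and }e\in\Pairs .
\end{equation}

We extend our random $\theta$ to a random pair $e=(\theta,\theta')$, by letting $\theta'$ be a conditionally independent copy of $\theta$ given its cell and $u_J$. From \eqref{fixed} and the bound on the number of cells,
\[
\sum_{i\in J}H(v_i\mid\text{cell},u_J)\ \ge\ H(\theta_J)-|J|\log U-O(\ell^{142}W)\ \ge\ |J|\big(\log V-O(\ell^{142})\big).
\]
Recall that $\log V=\ell^{143}$. By (E1), the largest conditional probability of a value of $v_i$ is $O(1/\ell)$ on average. So for a uniform $i\in J$ we have $\Pr[v_i'=v_i]=O(1/\ell)$, and by symmetry $\Pr[v'_i>v_i]\ge1/2-O(1/\ell)$.

Suppose that $v'_i>v_i$ and that $x$ passes through $\theta_i$. As $u'_i=u_i$, we have $\cmp_\theta(i,x)=1$ and $\cmp_{\theta'}(i,x)=0$. Some polynomial on the path of $\Phi(\theta)$ must then have opposite signs at $\Phi(\theta)$ and $\Phi(\theta')$. If this path ends in a popular leaf, then $g_i(x,e)\neq0$. Consequently, for a uniform $i\in J$, our random pair $e$, and a uniform curve $x$ through $\theta_i$,
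\begin{equation}\label{often}
\Pr\big[g_i(x,e)\ne0\big]\ge1/2-O(1/\ell).
\end{equation}

\subsection{From pairs to gadgets}

A gadget chosen with full knowledge of $e$ might reveal too much about the other entries of the table. We therefore summarize what matters about entry $i$ in a variable of small entropy.

For each $i\in J$ and each point $\lambda\in\Lambda$, apply Lemma \ref{sampling} to $g_i$, with $X'$ the set of curves through $\lambda$, $Y=\Pairs$ and $\delta=\eta$. The sample has size $2^{O(\ell)}$. The {\em type} $\tau_i(e)$ consists of the point $\theta_i$ and the values $g_i(x,e)$ for all $x$ in the sample for $(i,\theta_i)$. Choose a representative pair for each type, and let $\hat g_i(x,e)$ be the value of $g_i(x,\cdot)$ at the representative of $\tau_i(e)$. Then $\hat g_i$ depends on $e$ only through its type, and
\begin{equation}\label{predict}
\Pr_{x\text{ through }\theta_i}\big[\hat g_i(x,e)\ne g_i(x,e)\big]\le\eta\qquad\text{for all }i\in J\text{ and }e\in\Pairs .
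\end{equation}

The following lemma, proved in the appendix, is where the high degree of the curves is used.

\begin{lemma}\label{gadget}
Let $i\in J$, and let $e$ be drawn from any distribution $\nu$ on $\Pairs$. Call a point {\em light} if $\theta_i$ equals it with probability at most $2^{\ell^6}/|\Lambda|$. Let $\beta$ be the probability that $\theta_i$ is light and $\hat g_i(x,e)\ne0$, where $x$ is a uniform curve through $\theta_i$. There is a randomized map that receives only $\tau_i(e)$ and either fails or outputs a gadget $G$ and an index $a\in[K]$, such that:
\begin{itemize}
\item[(a)] it succeeds with probability at least $\beta-1/\ell$;
\item[(b)] conditioned on success, $a$ is uniform and independent of $G$;
\item[(c)] the probability that it succeeds but $G$ does not display $a$ at $\psi(e)$ is at most $3/\ell$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{lower}]
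We keep the random pair $e$ constructed above. Let $S\subseteq J$. Given $\theta_S$, the types $\tau_S(e)$ are determined by the signs at $\psi(e)$ of $2^{O(\ell^4)}$ fixed polynomials of degree at most $4$. Proposition \ref{warren} gives $H(\tau_S\mid\theta_S)=O(\ell^5W)$. By this bound and \eqref{fixed}, Lemma \ref{pinning} applies to the types, with $\lambda_i=\theta_i$, $m=W/2$, $h=\log|\Lambda|$ and $A=O(\ell^5)$.

Take $t$ from part (b) of that lemma. Put $\Omega=\Omega_t$ and $I=\{\sigma(t+1),\dots,\sigma(t+q)\}$. Then
\[
\TC(\tau_I\mid\Omega)=O(q/\ell),
\]
and $H(\theta_i\mid\Omega)\ge\log|\Lambda|-O(\ell^5)$ on average over $i\in I$.

For each value of $\Omega$ and each $i\in I$, apply Lemma \ref{gadget} to the conditional distribution of $e$. By (E1), on average over $\Omega$ and $i$, the point $\theta_i$ is light with probability $1-O(1/\ell)$. A uniform element of $I$ is uniform in $J$ and independent of $e$. So \eqref{often} and \eqref{predict} show that the average of $\beta$ is at least $1/2-O(1/\ell)$.

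Run the $q$ randomized maps independently, and call their outputs $(G_i,a_i)$. In case of failure, set $G_i=\bot$ and $a_i=1$. We estimate $H(a_I\mid G_I,\Omega)$ in two ways. By (E3), subadditivity of entropy, and parts (a) and (b) of Lemma \ref{gadget},
\begin{align*}
H(a_I\mid G_I,\Omega)
&\ \ge\ \sum_{i\in I}H(G_i,a_i\mid\Omega)-\TC(\tau_I\mid\Omega)-\sum_{i\in I}H(G_i\mid\Omega)\\
&\ \ge\ q\big(1/2-O(1/\ell)\big)\log K-O(q/\ell)\\
&\ \ge\ 65q\log\ell-O(q).
\end{align*}

For the upper bound, let $F$ be the set of those $i\in I$ for which $G_i$ is a gadget that displays $a_i$ at $\psi(e)$. Given $\Omega$, this set has entropy at most $q$. Given $F$ and $G_I$, Lemma \ref{columns} bounds the number of possible values of $a_F$. By part (c) of Lemma \ref{gadget}, the expected number of $i\in I\setminus F$ with $G_i\ne\bot$ is at most $3q/\ell$. Hence
\[
H(a_I\mid G_I,\Omega)\ \le\ 56q\log\ell+O(q)+\frac{3q}{\ell}\log K\ =\ 56q\log\ell+O(q).
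\]
As $q\ge1$, the two estimates contradict each other for large $\ell$.
\end{proof}

\section{Conclusions and future work}

With arbitrary positional encodings, transformer encoders accept strictly more languages under softmax attention than under average hard attention. Two attention layers and polylogarithmic precision are enough for the separation. Its source is that softmax can apply a function of high degree to a stored number, whereas hard attention can examine stored numbers only through quadratic inequalities.

Three natural questions remain open. Our table is obtained by the probabilistic method; is there a separating SMAT whose positional encoding is computable in polynomial time? Does the separation persist if the SMAT is limited to $O(\log n)$ bits of precision? Finally, what happens with layer normalization? It introduces square roots, so Proposition \ref{toprotocol} no longer applies.

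\newpage

\section*{Appendix}

\begin{proof}[Proof of Proposition \ref{inclusion}]
Let $T$ be an AHAT that accepts a language. For $s\ge1$, let $T_s$ have the same parameters, but use softmax attention with all scores multiplied by $s^2$. Call a function of $s$ {\em negligible} if it is $O(s^{-c})$ for every $c$.

On a fixed word, the vectors of $T_s$ differ negligibly from those of $T$. We show this by induction on the layers. Feed-forward layers are Lipschitz. In an attention layer, the scaled scores equal $s^2$ times the scores of $T$, up to a negligible error. Hence the positions that do not maximize the score in $T$ get negligible weight, and those that do get equal weights up to a negligible error.

There are finitely many words of length $n$, and $T$ is nonzero on each. So there is an $s=s(n)$ for which $T_s$ and $T$ have the same sign on all of them. For $n=1$ the two attention rules coincide, and we take $s(1)=1$.

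It remains to simulate $T_s$ with weights that do not depend on $s$. Carry $s$ in an extra coordinate, and replace every affine map $\mathbf{z}\mapsto E\mathbf{z}+\mathbf{b}$ by $(\mathbf{z},s)\mapsto E\mathbf{z}+s\mathbf{b}$. If the resulting SMAT is given the vectors $s\cdot(f(w_i)+p(i,n))$, then each of its vectors is $s$ times the corresponding vector of $T_s$. The positional encoding can supply $s$ and $s\cdot p(i,n)$. The remaining term is
\[
s\cdot f(w_i)=f(w_i)+\sum_{a\in\Sigma}(s-1)\,\ind{w_i=a}\,f(a).
\]

To compute it, we add at the beginning one lookup from Example \ref{ex:parabola} for each letter $a$. Store $(s-1)j$, $\kappa j$ and $\kappa j^2$ at position $j$, and use the score $\kappa\,(2j\,\ind{w_i=a}-j^2)$ to fetch the first of these numbers. For $n\ge2$, the result tends to $(s-1)\ind{w_i=a}$ as $\kappa\to\infty$. For $n=1$, both quantities are $0$. A SMAT is continuous in its input vectors, so some finite $\kappa=\kappa(n)$ preserves the signs of the outputs on all words of length $n$.
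\end{proof}

\begin{proof}[Proof of Lemma \ref{pinning}]
By symmetry, the entropies in (a) do not depend on $s>t$. Put $h_t=H(\tau_{\sigma(t+1)}\mid\Omega_t)$. Since conditioning does not increase entropy, symmetry also shows that $h_t$ is non-increasing in $t$.

For every $S$ we have $H(\tau_S)\le|S|h+Am$. By the chain rule,
\[
(t+1)h_t\le h_0+\dots+h_t\le(t+1)h+Am .
\]
This gives $h_t\le h+4A$ for $t\ge m/4$. Next, if $|S|=t$, then
\[
\sum_{i\notin S}H(\lambda_i\mid\tau_S)\ \ge\ H(\lambda_{[m]})-H(\tau_S)\ \ge\ (m-t)h-2Am .
\]
Dividing by $m-t\ge m/4$ and averaging over $S$ gives the lower bound in (a). The middle inequality holds because $\tau_i$ determines $\lambda_i$.

By (a), $h_t$ drops by at most $12A$ between $t=m/4$ and $t=3m/4$. This range contains $\lfloor m/(2q)\rfloor\ge m/(4q)$ consecutive intervals of length $q$. For one of them, $h_t-h_{t+q}\le48Aq/m$. The total correlation in (b) equals $qh_t-(h_t+\dots+h_{t+q-1})$, which is at most $q(h_t-h_{t+q})$.
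\end{proof}

\begin{proof}[Proof of Lemma \ref{gadget}]
We omit the index $i$ from $g_i$, $\hat g_i$ and $\tau_i$, and consider only pairs $e$ with $\nu(e)>0$. Put $\Delta=\ell^6$. A {\em test} is a pair $r=(x,j)\in X\times[\Gamma]$. For such a test, let $Q_r=Q_{i,x,j}$ and $Z_r=\{e: Q_r(\psi(e))<0\}$.

\smallskip\noindent{\bf Weights on tests and pairs.}
Give $((x,j),e)$ the weight $\nu(e)\cdot2V/|X|$ if $\theta_i$ is light, $x$ passes through $\theta_i$, and $\hat g(x,e)=j$. Otherwise give it weight $0$. By (C1), the total weight is $\beta$. Now set to zero all weights of each test whose total weight is less than $1/(\ell\Gamma|X|)$. This removes at most $1/\ell$ in total.

Write $\rho(r,e)$ for the remaining weights and $\rho(r)=\sum_e\rho(r,e)$. If $\rho(r)>0$, write $\rho(e\mid r)=\rho(r,e)/\rho(r)$. Note that $\rho(r,e)/\nu(e)$ depends only on $r$ and $\tau(e)$.

Fix a curve $x$ and a number $u\in[U]$. The curve passes through at most one point with first coordinate $u$, and only light points have weight. So the total weight of all $((x,j),e)$ with $u_i=u$ is at most $2^{\Delta+1}/(U|X|)$. For all $x$, $u$, $e$, and all $r$ with $\rho(r)>0$, we obtain
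\begin{align}
\rho(e\mid r)&\le2\ell\Gamma V\,\nu(e),\label{b1}\\
\textstyle\sum_j\rho((x,j))&\le2^{\Delta+1}/|X|,\label{b2}\\
\rho(u_i=u\mid r)&\le\ell\Gamma\,2^{\Delta+1}/U\le\eta/(2k).\label{b3}
\end{align}

\smallskip\noindent{\bf Few tests concentrate on a small set.}
We claim that every set $Z$ of pairs with $\nu(Z)\le\sqrt\varepsilon$ satisfies
\begin{equation}\label{claim}
\sum_{r\,:\,\rho(Z\mid r)>\eta}\rho(r)\ \le\ 2^{\Delta+1}\varepsilon^{k/3}.
\end{equation}

Let $p_x$ be the probability that $k$ independent draws from $\nu$ all lie in $Z$, have distinct values of $u_i$, and have their points $\theta_i$ on $x$. By (C2), the average of $p_x$ over $x\in X$ is at most $(\sqrt\varepsilon\,U^k/V)^k$.

Suppose that $\rho(Z\mid r)>\eta$ for $r=(x,j)$. By \eqref{b3}, $k$ independent draws from $\rho(\cdot\mid r)$ lie in $Z$ and have distinct values of $u_i$ with probability at least $(\eta/2)^k$. Their points always lie on $x$. So \eqref{b1} gives $p_x\ge(\eta/(4\ell\Gamma V))^k$. By Markov's inequality, the fraction of curves $x$ for which this holds is at most
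\[
\big(4\ell\Gamma U^k\sqrt\varepsilon/\eta\big)^k\le\varepsilon^{k/3},
\]
where we used $U^k=2^{\ell^{140}}$ and $\varepsilon=2^{-\ell^{141}}$. Now \eqref{claim} follows from \eqref{b2}.

\smallskip\noindent{\bf An experiment.}
The following construction is in the spirit of dependent random choice \cite{fs}. For $c\in[K]$, let $A_c=\{a\in[K]:\Had_{c,a}=-1\}$.
\begin{enumerate}
\item Choose a test $r_0$ with probability $\rho(r_0)$. With the remaining probability, fail.
\item Draw $e_1,\dots,e_K$ independently from $\rho(\cdot\mid r_0)$.
\item For each $c\in[K]$ independently, draw $r_c$ from the conditional distribution of $r_0$ given $e_{A_c}$ alone. That is, choose $r$ with probability proportional to $\rho(r)\prod_{b\in A_c}\rho(e_b\mid r)$.
\item Draw $a\in[K]$ uniformly and independently. Put $e=e_a$ and $G=(Q_{r_1},\dots,Q_{r_K})$.
\end{enumerate}

In step 3 the factors $\nu(e_b)$ cancel, so this step depends only on the types of the $e_b$. Also, the probability of given values of $r_0$ and $e_a$ is $\rho(r_0,e_a)$. Therefore the probability of an outcome $(e,G,a)$ has the form $\nu(e)\,\kappa(G,a\mid\tau(e))$, where
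\[
\sum_{G,a}\kappa(G,a\mid\tau(e))=\sum_r\rho(r,e)/\nu(e)\le1 .
\]

Our randomized map, on input $\tau$, outputs $(G,a)$ with probability $\kappa(G,a\mid\tau)$, and fails otherwise. When $e$ is drawn from $\nu$, each successful outcome $(e,G,a)$ has the same probability as in the experiment. Statements (a) and (b) follow, and it suffices to prove (c) for the experiment.

\smallskip\noindent{\bf The gadget displays $a$.}
Fix $a$ and $c$. We show that the probability that the experiment succeeds and $Q_{r_c}(\psi(e_a))$ has the wrong sign is at most $3\eta$. Summing over $c$ and averaging over $a$ then gives the bound $3K\eta=3/\ell$. All events below are understood to include success. By step 3, $(r_c,e_{A_c})$ has the same distribution as $(r_0,e_{A_c})$.

Suppose first that $a\in A_c$. The sign is wrong if $e_a\notin Z_{r_c}$. Here $(r_c,e_a)$ is distributed according to $\rho$. If $\rho((x,j),e)>0$ and $e\notin Z_{(x,j)}$, then $\hat g(x,e)=j\ne g(x,e)$. By \eqref{predict}, such outcomes have total weight at most $\eta$.

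Suppose now that $a\notin A_c$. The sign is wrong if $e_a\in Z_{r_c}$. We cover this event by three events, each of probability at most $\eta$.
\begin{itemize}
\item {\em $\nu(Z_{r_c})>\sqrt\varepsilon$.} By \eqref{rare}, the average of $\nu(\bigcup_jZ_{(x,j)})$ over $x\in X$ is at most $\varepsilon$. So this measure exceeds $\sqrt\varepsilon$ for at most a $\sqrt\varepsilon$ fraction of the curves. By \eqref{b2}, the event has probability at most $2^{\Delta+1}\sqrt\varepsilon\le\eta$.

\item {\em $\nu(Z_{r_c})\le\sqrt\varepsilon$ and $\rho(Z_{r_c}\mid r_0)>\eta$.} By \eqref{b1}, the probability of given values of $r_0$ and $e_{A_c}$ is at most $(2\ell\Gamma V)^K\rho(r_0)\prod_{b\in A_c}\nu(e_b)$. The test $r_c$ is generated from $e_{A_c}$ alone. We may therefore sum first over $r_0$, using \eqref{claim} with $Z=Z_{r_c}$, and then over $r_c$ and $e_{A_c}$. The event has probability at most
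\[
(2\ell\Gamma V)^K\,2^{\Delta+1}\varepsilon^{k/3}\ \le\ 2^{4\ell^{273}+\ell^6+1-\ell^{274}/3}\ \le\ \eta .
\]

\item {\em $\rho(Z_{r_c}\mid r_0)\le\eta$ and $e_a\in Z_{r_c}$.} Since $a\notin A_c$, the pair $e_a$ has distribution $\rho(\cdot\mid r_0)$ given $r_0$ and $r_c$. So this event has probability at most $\eta$.
\end{itemize}
This proves (c).
\end{proof}

\end{document}
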